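\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\p}{\partial}

\title[Crystalline elastic flow as a singular limit]{Crystalline elastic flow of closed curves: well-posedness and convergence of the flows with smooth anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

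\begin{abstract}
Bellettini, Kholmatov and Novaga defined the crystalline elastic flow of polygons by postulating that sides neither break nor bend and that no new side appears. We derive this flow from the underlying fourth order equation. For an arbitrary sequence of smooth anisotropies converging to a crystalline one, the elastic flows of well-prepared closed curves converge to the polygonal flow until two sides of opposite curvature annihilate. For a standard class of regularizations the convergence continues through all annihilations that are nondegenerate in an explicit sense. We also extend the crystalline flow, uniquely and for all times, to every closed curve of finite energy, and prove continuous dependence on the initial curve up to the first annihilation. In particular, the flow is stable under insertion of small segments of zero curvature near the vertices.
\end{abstract}

\maketitle

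\section{Introduction}

A crystalline evolution law in the plane is usually defined by restricting a gradient flow to polygons whose sides are parallel to those of the Wulff shape. The restriction is legitimate if the resulting system of ODEs describes the limit of the flows with smooth anisotropy. For motion by curvature this is known \cite{GG01,CMNP,MNP}, and the proofs rest on comparison or maximum principles. In other problems the restriction is incorrect or doubtful: facets can break under crystalline mean curvature flow in $\R^3$ \cite{BNP}, and they appear to do so under planar surface diffusion \cite{GG23}.

In this paper we study the question for the elastic energy
$$
\cF(\Gamma)=\int_\Gamma\big(1+\alpha(\kappa^\varphi)^2\big)\varphi^o(\nu)\,d\mathcal H^1,\qquad \alpha>0,
$$
of closed curves, possibly with self-intersections. For a smooth elliptic anisotropy $\varphi$, its gradient flow is a fourth order parabolic equation. We refer to \cite{DKS} for the Euclidean case and to \cite{BGN,Po,GLNZ} for numerical studies of anisotropic versions, including nearly crystalline ones. For crystalline $\varphi$, Bellettini, Kholmatov and Novaga \cite{BKN} introduced a flow of admissible polygons and studied its global existence and asymptotics. They assume that the sides only translate. As the reason for this assumption they point to the lack of a stability property with respect to the insertion of small segments near the vertices. As far as we know, it has remained open whether their flow is a limit of the smooth ones, whether it is stable, and how a curve that is not a polygon should move. There is no comparison principle, and the energy is not convex.

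Our main result is Theorem \ref{teo:conv}. Let $\varphi_k$ be \emph{any} smooth elliptic anisotropies converging to a crystalline $\varphi$, and let the initial curves converge to an admissible polygon together with their energies. Then the smooth flows converge to the flow of \cite{BKN} up to its first \emph{annihilation time}, at which two parallel sides of opposite curvature merge and the energy jumps down. All other restarts of the polygonal flow are allowed before that time. Thus the absence of facet breaking, bending and creation follows from the equation. Suppose in addition that $\varphi_k^o$ is obtained by mollifying $\varphi^o$ at scale $\epsilon_k$ and adding $r_k|\cdot|$, with $\epsilon_k=o(r_k^3)$. Then the convergence continues through every annihilation that is \emph{simple} (Definition \ref{def:simple}), and so it holds for all times if all annihilations are simple. We do not treat the other annihilations.

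We also show that every closed curve of finite crystalline energy generates a unique global flow (Theorem \ref{teo:exist}). This flow is the limit of the smooth ones under a mild condition on $\varphi_k$, which cannot be dropped (Example \ref{ex:convex}). Up to the first annihilation it depends continuously on the initial curve, which gives the stability property missing in \cite{BKN} (Corollary \ref{cor:stab}). These results use the polygonal shape of the limit in an essential way: the analogue of Theorem \ref{teo:conv}(a) at the Euclidean norm is false (Example \ref{ex:disc}).

The proofs start from a formulation of the flow by means of a force field along the curve, in which no derivative of the anisotropy appears. It gives estimates that are uniform in $\varphi_k$. As in \cite{SS,RS}, we use the dissipation bound to pass to the limit at almost every fixed time. In the limit, the arcs of zero curvature behave like the sandpiles of \cite{AEW}, with sources at their ends. For arbitrary $\varphi_k$ the limit equation is underdetermined, and we identify the solution by a relative energy argument, in the spirit of \cite{FHLS}. At an annihilation a finite amount of energy is released instantly, and it may be large enough to break another facet. We exclude this by showing that the energy cannot pass through a corner.

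In Section \ref{sec:not} we fix the notation and describe the curves of finite energy. Section \ref{sec:reg} deals with smooth anisotropies. In Section \ref{sec:flow} we define the crystalline flow and prove its uniqueness. Convergence and existence are proved in Section \ref{sec:conv}, except for the passage through an annihilation, which occupies Section \ref{sec:ann}. Section \ref{sec:ex} contains the stability result and some examples, and Section \ref{sec:fin} some open problems.

\section{Notation and main definitions}\label{sec:not}

\subsection{Anisotropy}
An anisotropy $\varphi$ is the gauge of a convex body $W\subset\R^2$, the Wulff shape, with $0$ in its interior, and $\varphi^o$ is the support function of $W$. We write $y\wedge z:=\det(y,z)$ and
$$
\nu(\theta):=(\cos\theta,\sin\theta),\quad \tau:=\nu',\quad \psi(\theta):=\varphi^o(\nu(\theta)),\quad |z|_\varphi:=\max_{N\in W}N\wedge z ,
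$$
so that $|\tau|_\varphi=\psi$. We call $\varphi$ \emph{regular} if $\psi\in C^\infty$ and $\rho:=\psi+\psi''>0$. Let $n:\R\to\p W$ be the periodic parametrization with $n\wedge n'=1$ and $n(0)$ on the positive first axis.

We call $\varphi$ \emph{crystalline} if $W$ is a polygon. Its vertices are then $n(b_j)$ for an increasing sequence of \emph{levels} $(b_j)_{j\in\mathbb Z}$, and we set $d_j:=b_j-b_{j-1}$. On $(b_{j-1},b_j)$ we have $n'=E_j:=\tau(\vartheta_j)/\psi(\vartheta_j)$, where $\nu(\vartheta_j)$ is the normal of a facet. The $E_j$ are the \emph{facet directions}; they satisfy $E_j\wedge E_{j+1}>0$.

We write $\varphi_k\to\varphi$ for locally uniform convergence, and mark with $k$ the objects associated with $\varphi_k$. By convexity, $n_k\to n$ locally uniformly. Moreover, if $s_k\to s$, then $n_k'(s_k)\to E_j$ when $b_{j-1}<s<b_j$, and the limit points of $n_k'(s_k)$ lie in $[E_j,E_{j+1}]$ when $s=b_j$.

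\subsection{Curves and lifts}
A \emph{curve} is a Lipschitz map $\gamma:\TT=\R/\mathbb Z\to\R^2$ such that $|\gamma_x|_\varphi$ equals a.e. a constant $L>0$. Curves that differ by a shift of the parameter are identified, and convergence of curves is uniform convergence. We set $d\sigma:=L\,dx$ and $T:=\gamma_\sigma=\tau(\theta)/\psi(\theta)$; the normal is $\nu(\theta)$. (In \cite{BKN} the parameter runs the other way.) All lengths are measured by $\sigma$, and $\|\cdot\|$ is the norm of $L^2(d\sigma)$. A \emph{segment} is a parameter interval on which $T$ is constant.

A \emph{lift} of $\gamma$ is a function $u\in H^1_{\rm loc}(\R)$, taken modulo the period of $n$, such that $N:=n(u)$ is $1$-periodic and $N\wedge T=1$ a.e. This says that $N$ is a Cahn-Hoffman field. Its curvature is $\kappa:=u_\sigma$, and $N_\sigma=\kappa T$. We set
$$
\cF(\gamma,u):=L+\alpha\|\kappa\|^2,\qquad \cF(\gamma):=\inf_u\cF(\gamma,u).
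$$
All energies below are bounded by a constant $\Lambda$. The constants $c,C>0$ may depend on $\alpha$, $\Lambda$ and the radii of two discs centered at $0$ between which $W$ lies; they never depend on $k$. Since $N$ is bounded in $H^1$, there is $\sigma_0\ge c$ such that, for every $x_0$,
\begin{equation}\label{graph}
N(x_0)\wedge T\ge \tfrac12\quad\text{within distance $\sigma_0$ of $x_0$.}
\end{equation}
In particular $L\ge\sigma_0$.

Suppose that $\varphi_k\to\varphi$ and that $\varphi_k$-curves $\gamma_k$, with lifts $u_k$ of bounded energy, converge to a map $\gamma$. A subsequence of $u_k$ converges uniformly and weakly in $H^1$ to some $u$. Passing to the limit in $N_k\wedge\p_x\gamma_k=L_k=|\p_x\gamma_k|_{\varphi_k}$, we see that $\gamma$ is a curve of length $\lim L_k$, that $u$ is a lift of it, and that $\cF(\gamma,u)\le\liminf\cF_k(\gamma_k,u_k)$. We use this compactness without further mention.

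\subsection{Curves of finite crystalline energy}\label{sub:struct}
Let $\varphi$ be crystalline. A \emph{crossing} of a lift $u$ is the closure of a component of $\{u\notin\{b_j\}_j\}$ at whose ends $u$ has different values. A crossing is a segment with some direction $E_j$. If its length is $\ell$, it contributes at least $d_j^2/\ell$ to $\|\kappa\|^2$. Hence there are at most $C$ crossings, each of length at least $c$.

We call $u$ \emph{reduced} if it is affine on the crossings and constant between them. Then $\gamma$ is a cyclic concatenation $C_1,A_1,\dots,C_m,A_m$ of crossings $C_i$, with curvatures $\kappa_i\ne0$, and \emph{arcs} $A_i$, which may be points. The \emph{type} of $u$ is the cyclic list of its values on the arcs. By the bounds above, a limit of reduced lifts of bounded energy is reduced, the convergence is strong in $H^1$, the types eventually agree, and the endpoints of the crossings converge.

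The following notation is used throughout. Let $A=A_i$ be an arc on which $u=b_j$. Let $e$ be the direction of $C_i$ and $f$ the other element of $\{E_j,E_{j+1}\}$. We call $A$ a \emph{step} if $C_{i+1}$ has direction $e$, and a \emph{turn} if $C_{i+1}$ has direction $f$. We write points of the plane as $Xe+Yf$. Along $C_i\cup A\cup C_{i+1}$ we have $X_\sigma,Y_\sigma\ge0$ and $X_\sigma+Y_\sigma=1$. We denote the initial and final points of $A$ by $(p,y)$ and $(p',y')$, call $y'-y$ its \emph{height}, and set
$$
\omega:=f\wedge e,\qquad \mu^-:=\alpha\kappa_i^2/\omega^2,\qquad \mu^+:=\alpha\kappa_{i+1}^2/\omega^2 .
$$
Statements about the initial end of $A$ have counterparts at the final end. These are obtained by replacing $(X,Y)$ with $(-X,-Y)$ for a step and with $(-Y,-X)$ for a turn.

\begin{lemma}[Canonical lift]\label{lem:can}
Let $\cF(\gamma)<+\infty$. All lifts agree at the endpoints of every maximal segment with a facet direction. There is exactly one minimizing lift, called \emph{canonical}, and it is the only reduced lift whose crossings are maximal segments. No lift has fewer crossings.
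\end{lemma}

\begin{proof}
Let $x_0$ be an endpoint of a maximal segment with direction $E_j$. Then $u(x_0)\in\{b_{j-1},b_j\}$, since otherwise the segment would continue. Accordingly, $T\in[E_{j-1},E_j]$ or $T\in[E_j,E_{j+1}]$ near $x_0$. By maximality only one of these can hold, so $u(x_0)$ is determined by $\gamma$.

A minimizer exists and is clearly reduced. Suppose that one of its crossings is not maximal. Then either it can be prolonged into the adjacent arc, or that arc is a point step and $u$ can be made constant on the two crossings next to it. Both operations lower the energy. Conversely, let the crossings of a reduced $u$ be maximal. Every lift has the same end values as $u$ on each of them, and the remaining assertions follow.
\end{proof}

We shall often use the following consequence:
\begin{equation}\label{close}
\gamma_l\to\gamma,\quad u_l\text{ reduced},\quad \limsup_l\cF(\gamma_l,u_l)\le\cF(\gamma)\quad\Longrightarrow\quad u_l\to\text{the canonical lift of }\gamma .
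\end{equation}
In particular such $u_l$ eventually have no point steps.

An \emph{admissible polygon} has finitely many sides, all with facet directions, and consecutive sides correspond to adjacent facets. Its canonical crossings are its sides of nonzero crystalline curvature, and $\cF$ is the energy of \cite{BKN}.

\subsection{Forces}

\begin{definition}[Force]
A \emph{force} for $(\gamma,u)$ with \emph{velocity} $v\in L^2$ is a field $Q\in H^1(\TT;\R^2)$ such that
\begin{equation}\label{force}
Q\wedge T=\alpha\kappa^2,\qquad Q_\sigma=(v+\kappa)T\qquad\text{a.e.}
\end{equation}
For crystalline $\varphi$, the force is \emph{sharp} if $Q=0$ a.e. on the set where $T$ is not a facet direction.
\end{definition}

Setting $w:=N\wedge Q$, we get
\begin{equation}\label{w}
Q=\alpha\kappa^2N+wT,\qquad v=w_\sigma+\alpha\kappa^3-\kappa .
\end{equation}

\begin{lemma}\label{lem:force}
Let $Q$ be a force for a reduced lift, let $A$ be an arc, and set $q:=w/\omega$.
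\begin{itemize}
\item[(a)] On $A$ we have $v=\omega q_\sigma$, and $T$ is constant on each component of $A\cap\{q\ne0\}$.
\item[(b)] If $A$ is not a point, then $qY_\sigma=\mu^-$ at its initial end. At its final end, $qY_\sigma=\mu^+$ for a step and $qX_\sigma=-\mu^+$ for a turn.
\item[(c)] At a point turn $q=\mu^--\mu^+$, and at a point step $\mu^-=\mu^+$.
\end{itemize}
Hence the lift is canonical unless it has a point step.
\end{lemma}

\begin{proof}
On $A\cap\{q\neq0\}$ the field $T=Q/w$ is locally $H^1$, and $T_\sigma$ is parallel to $T$ by \eqref{force}. It is also parallel to $f-e$, so it vanishes. For (b) and (c), note that by continuity $Q\wedge e=\alpha\kappa_i^2$ at the final point of $C_i$, and similarly for $C_{i+1}$. Insert \eqref{w}, evaluated on the other side of that point. The last assertion follows from (b) and Lemma \ref{lem:can}.
\end{proof}

\section{Elastic flow with a regular anisotropy}\label{sec:reg}

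Let $\varphi$ be regular. A smooth curve has a unique lift, with $du=\psi\rho\,d\theta$, and $\kappa$ is its anisotropic curvature. With $a:=\psi^3\rho$ we have $T_\sigma=-\kappa N/a$. For a moving curve set $v:=\gamma_t\wedge T$, the normal velocity divided by $\varphi^o(\nu)$. Under the motion $\gamma_t=vN$,
\begin{equation}\label{var}
(d\sigma)_t=v\kappa\,d\sigma,\qquad u_t=-av_\sigma,\qquad \kappa_t=(u_t)_\sigma-v\kappa^2 .
\end{equation}
Hence the gradient flow of $\cF$ with the mobility $\varphi^o(\nu)$ used in \cite{BKN} is
\begin{equation}\label{pde}
v=2\alpha(a\kappa_\sigma)_\sigma+\alpha\kappa^3-\kappa,
\end{equation}
and along it $\frac d{dt}\cF=-\|v\|^2$. For a single smooth curve, $v$ denotes the right-hand side of \eqref{pde}. Differentiation shows that \eqref{w} with
$$
w:=2\alpha a\kappa_\sigma
$$
defines a force with velocity $v$.

To keep the speed constant we parametrize the flow by $\gamma_t=vN+\beta T$, where $\beta_\sigma=\dot L/L-v\kappa$, $\beta(0,t)=0$ and $\dot L=\int v\kappa\,d\sigma$. Then
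\begin{equation}\label{speed}
|\dot L|+\|\gamma_t\|\le C\|v\| .
\end{equation}

\begin{proposition}
Every smooth closed curve generates a unique smooth solution of \eqref{pde} on $[0,+\infty)$.
\end{proposition}

\begin{proof}
The argument of \cite{DKS} applies; here constants may depend on $\varphi$. Let $s$ and $\varkappa$ be the Euclidean arclength and curvature. The normal velocity is $2\alpha\psi^2\rho^2\varkappa_{ss}$ plus a combination of $\varkappa\varkappa_s$, $\varkappa^3$ and $\varkappa$ with coefficients smooth and periodic in $\theta$. So the equation is quasilinear parabolic, and it is uniquely solvable for a short time. The energy bounds $\int\varkappa^2ds$, the length and its inverse. Two integrations by parts and Young's inequality give, for $l\ge0$,
$$
\frac d{dt}\int(\p_s^l\varkappa)^2ds+c\int(\p_s^{l+2}\varkappa)^2ds\le C_l\sum\int|\p_s^{i_1}\varkappa\cdots\p_s^{i_h}\varkappa|\,ds .
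$$
The sum is finite, with $h\ge2$, all $i_\iota\le l+1$, and $\sum i_\iota+h/2\le2l+4$. The Gagliardo-Nirenberg inequalities bound each term by $C\|\varkappa\|_{H^{l+2}}^{(\sum i_\iota+h/2-1)/(l+2)}$, and this exponent is less than $2$. Hence all derivatives of $\varkappa$ stay bounded on bounded time intervals, and the solution continues.
\end{proof}

\begin{lemma}[Uniform estimates]\label{lem:est}
Every smooth curve with $\cF\le\Lambda$ satisfies
$$
\|\kappa\|_\infty^2\le C(1+\|v\|)^{2/3},\qquad \|Q\|_{H^1}+\|w\|_{H^1}+\int a\kappa_\sigma^2\,d\sigma\le C(1+\|v\|).
$$
\end{lemma}

\begin{proof}
By \eqref{force}, $\|Q_\sigma\|\le C(1+\|v\|)$. At a maximum point $x_0$ of $\kappa^2$ we have $w=0$, so $Q(x_0)=\alpha\|\kappa\|_\infty^2N(x_0)$. By \eqref{graph}, within distance $\ell\le\sigma_0$ of $x_0$,
$$
\alpha\kappa^2=Q\wedge T\ge\tfrac\alpha2\|\kappa\|^2_\infty-C\sqrt\ell\,(1+\|v\|).
$$
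Integration gives $\|\kappa\|_\infty^2\le C/\ell+C\sqrt\ell(1+\|v\|)$, and we take $\ell=\sigma_0(1+\|v\|)^{-2/3}$. The bounds on $Q$ and $w$ follow from \eqref{w}. Finally $2\alpha\int a\kappa_\sigma^2=-\int w_\sigma\kappa$.
\end{proof}

\begin{lemma}[Well-prepared data]\label{lem:rec}
Let regular $\varphi_k$ converge to a crystalline $\varphi$, and let $\cF(\gamma)<+\infty$. Then there are smooth $\gamma_k\to\gamma$ with $\cF_k(\gamma_k)\to\cF(\gamma)$.
\end{lemma}

\begin{proof}
Let $u$ be the canonical lift. Replacing each arc by a fine staircase with directions $e,f$ changes neither $L$ nor $u$, so we may assume that the arcs are such staircases. Choose a smooth periodic $\zeta$ that, on each arc with $u=b_j$, is a.e. negative where $T=E_j$ and a.e. positive where $T=E_{j+1}$. For small $\delta>0$ the function $u+\delta\zeta$ avoids the levels a.e., and $n'(u+\delta\zeta)\to T$ a.e. as $\delta\to0$. After mollifying and adjusting the period, a diagonal argument gives smooth $u_k\to u$ in $H^1$, with $n_k(u_k)$ periodic and $T_k:=n_k'(u_k)\to T$ in $L^1$. The matrix $\int T\otimes T$ is invertible, so there are vectors $z_k\to0$ with $\int(L+z_k\cdot T_k)T_k\,dx=0$. A primitive of this integrand, reparametrized, is the required curve.
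\end{proof}

\section{Existence, uniqueness and annihilation times}\label{sec:flow}

From now on $\varphi$ is crystalline. By a \emph{motion} we mean a continuous family of curves $\gamma(t)$ of bounded energy with $\gamma_t\in L^2_{\rm loc}$ in space and time. Its velocity is $v:=\gamma_t\wedge T$.

\begin{definition}[Crystalline elastic flow]
A motion is a \emph{weak solution} if, for a.e. $t$, the canonical lift of $\gamma(t)$ admits a force with velocity $v(t)$. It is a \emph{sharp solution} if these forces can be chosen sharp. A \emph{crystalline elastic flow} is a sharp solution along which $\cF$ is nonincreasing.
\end{definition}

\begin{theorem}[Existence and uniqueness]\label{teo:exist}
Let $\cF(\gamma^0)<+\infty$. Then:
\begin{itemize}
\item[(a)] there is a unique crystalline elastic flow $\{\gamma(t)\}_{t\ge0}$ starting from $\gamma^0$;
\item[(b)] its energy is continuous and its type is locally constant, except at finitely many \emph{annihilation times}. These are the times at which the height of some step tends to zero, and at each of them the number of crossings decreases;
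\item[(c)] if $\gamma^0$ is an admissible polygon, then so is every $\gamma(t)$, and $\gamma$ is the flow with restarts of \cite[Theorem 4.2]{BKN}.
\end{itemize}
\end{theorem}

In this section we prove all assertions except existence, which is obtained in Section \ref{sub:proofs}.

\subsection{The law of motion}
For any motion and a.e. $t$,
\begin{equation}\label{const}
v(t)\text{ is constant on each segment of $\gamma(t)$ with a facet direction.}
\end{equation}
Indeed, let $I$ be an interval with rational ends. The map $t\mapsto\gamma(t)\wedge E_j\in L^2(I)/\R$ is locally $H^1$, so its derivative vanishes a.e. on its zero set.

Consider a sharp solution at such a time. By Lemma \ref{lem:force}, each crossing is adjacent at both ends to maximal segments with facet directions. We call these segments and the crossings \emph{active}. On an arc, $w$ vanishes outside the maximal segments with facet directions. It is affine on each of these, and it vanishes at those of their endpoints that are interior to the arc. Therefore $w=v=0$ off the active segments. On an active segment $S$, with length $\ell_S$, direction $T_S$ and curvature $\kappa_S$, we find
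\begin{equation}\label{law}
\ell_Sv=G_S:=\alpha\frac{\kappa_+^2-\kappa_S^2}{T_S\wedge T_+}-\alpha\frac{\kappa_S^2-\kappa_-^2}{T_-\wedge T_S}+\ell_S(\alpha\kappa_S^3-\kappa_S).
\end{equation}
Here $\pm$ marks the values just after and just before $S$. The two fractions, with their factor $\alpha$, are the end values of $w$; a fraction is $0$ if both curvatures in it vanish. In particular $\|v\|_{L^1}\le C$.

For an admissible polygon, \eqref{law} is the system of \cite[Definition 3.2]{BKN}. To see this, let $\delta_\pm$ be the signed turning angles at the ends of $S$, so that $T_S\wedge T_+=\sin\delta_+/(\psi_S\psi_+)$. Then use, in the cubic term, the identity
$$
\frac{\ell_S\kappa_S}{\psi_S}=\frac{\psi_-}{\sin\delta_-}+\frac{\psi_+}{\sin\delta_+}-\psi_S(\cot\delta_-+\cot\delta_+),
$$
which is \cite[(3.1)]{BKN}.

\subsection{Local graphs}\label{sub:graphs}
Let $\gamma$ be a weak solution on $[0,\delta]$ with $\cF(\gamma(t))\le\cF(\gamma(0))$. By \eqref{close}, for small $\delta$ the type is constant, and the endpoints of the crossings are continuous at $t=0$. Each arc $A$, together with parts of the adjacent crossings, is then a graph $Y=g(\xi,t)$ over a fixed interval of the variable $\xi:=X+Y$. We have $g\in H^1$, $0\le g_\xi\le1$ and $g_t=v/\omega$. In particular $y$ is absolutely continuous, with $\dot y=v|_{C_i}/\omega$.

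For $z\le p'$ consider the area
$$
M(z,t):=\int_{A\cap\{X<z\}}(Y-y)\,dX=\int\big(g-\max\{y,\xi-z\}\big)_+d\xi .
$$
It is convex in $z$. Since $C_i$ is maximal, it vanishes exactly for $z\le p(t)$. For $p<z<p'$,
\begin{equation}\label{area}
\p_tM=\int_{A\cap\{X<z\}}g_t\,d\xi-\dot y\,(z-p).
\end{equation}
For a turn, $M_0(t):=M(p'(t),t)$ vanishes exactly when $A$ is a point. Let $q^-\ge\mu^-$ and $q^+\le-\mu^+$ be the end values of $q$, and let $|A|$ be the length of $A$. Then
\begin{equation}\label{notch}
\dot M_0\le q^+-q^-+|A|\,(|\dot y|+|\dot p'|)\qquad\text{a.e. on }\{M_0>0\}.
\end{equation}
Finally, we set $R(t):=\{p<X<p'\}$ for a step and $R(t):=\{X>p,\ Y<y'\}$ for a turn.

\subsection{Uniqueness}

\begin{proposition}\label{prop:uniq}
Two crystalline elastic flows with the same initial curve coincide.
\end{proposition}

\begin{proof}
It suffices to prove this on a short interval $[0,\delta]$. Here $o(1)$ refers to $\delta\to0$, and constants may depend on the initial curve. Let $D$ be the supremum over $[0,\delta]$ of the distances between corresponding endpoints of crossings of the two flows. We show that $D\le o(1)D$.

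By \eqref{law}, crossings have bounded velocities. Suppose that an arc has distinct first and last segments, of lengths $\ell^-$ and $\ell^+$. Then $g_t=-\mu^-/\ell^-$ on the first one and $g_t=0$ between the two. On the last one, $g_t=\mu^+/\ell^+$ for a step and $g_t=-\mu^+/\ell^+$ for a turn.
\smallskip

{\it Case 1: $A(0)$ is a point.} Then $A$ is a turn, and \eqref{notch} gives $\dot M_0\le-c+o(1)$ on $\{M_0>0\}$. So $A$ remains a point. The other arcs keep a positive length. Hence the velocity of each crossing is the same smooth function of the endpoints for both flows. The velocities of corresponding crossings thus differ by at most $CD$, and their lines by at most $C\delta D$. This controls the endpoints at point turns.
\smallskip

{\it Case 2: $A(0)$ is a step with $p=p'$.} Let $H:=y'-y$. The quantity $V:=\int_A(Y-y)(y'-Y)\,dX$ vanishes exactly when $p=p'$. Where $V>0$, using $\ell^-+\ell^+\le H$ we get
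$$
\dot V=\int_A(y+y'-2Y)g_t\,d\xi+O(p'-p)=-\mu^-(H-\ell^-)-\mu^+(H-\ell^+)+o(1)<0 .
$$
So $p=p'$ on $[0,\delta]$ and $\dot p=(\mu^--\mu^+)/H$. The two values of $p$ therefore differ by at most $C\delta D$.
\smallskip

{\it Case 3: $p(0)<p'(0)$.} For $z$ close to $p(0)$, \eqref{area} gives $\p_tM\le-\mu^-+C(z-p)<0$ wherever $M>0$. So $M(z,\cdot)$ stays zero once it is zero; that is, $p$ is nondecreasing. Together with the same fact at the final end, this shows that $R(t)$ is nonincreasing. Since $g_t=0$ on the part of the graph lying in $R(t)$,
\begin{equation}\label{static}
A(t)\cap R(t)=A(0)\cap R(t).
\end{equation}
If $A(0)$ misses $R(0)$, then $A(t)$ is always a turn made of two segments, and we set $\chi:=\mu^+/(p'-p)$. Otherwise the last segment stays in $\{X>p(0)+c\}$, and we set $\chi:=0$. By \eqref{area}, for $p(t)<z<p(0)+c$ the area $M(z,t)$ equals
$$
\hat M(z,t):=M(z,0)-\int_0^t\big[\mu^-+(\dot y+\chi)(z-p)\big]ds .
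$$
The function $\hat M(\cdot,t)$ is convex, vanishes at $p(t)$, and is at most $-ct$ at $p(0)$. Let $\tilde p(t)$ be the value of $p$ for the other flow, and assume by symmetry that $\tilde p(t)\ge p(t)$. The functions $\hat M$ of the two flows differ by at most $CtD$. Hence
$$
ct\,\frac{\tilde p(t)-p(t)}{p(t)-p(0)}\le\hat M(\tilde p(t),t)\le CtD,
$$
and $\tilde p-p\le o(1)D$.
\smallskip

Thus $D=0$ for small $\delta$. By \eqref{static} and monotonicity, the arcs are determined by their endpoints.
\end{proof}

\subsection{Behaviour at an annihilation time}

\begin{lemma}\label{lem:left}
Let $\gamma$ be a sharp solution on $[t_0,t_1]$. There are times $\tau_l\nearrow t_1$, outside any prescribed null set, such that the canonical lifts of $\gamma(\tau_l)$ converge to a reduced lift $u^*$ of $\gamma(t_1)$ with the following property. Each endpoint of a crossing is either an endpoint of the maximal segment containing that crossing, or a point step between two crossings of equal length.
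\end{lemma}

\begin{proof}
Since $\|v\|^2$ is integrable, we can choose $\tau_l$ at which \eqref{law} holds and $(t_1-\tau_l)\|v(\tau_l)\|^2\to0$. We pass to a subsequence along which the lifts converge.

Suppose that the final point $x_0$ of a crossing $C_i$ of $u^*$ is interior to a segment of $\gamma(t_1)$. Take a short interval $I\ni x_0$ inside this segment. Take a smooth $\zeta(\xi)\ge0$ that equals $1$ near $\xi(x_0,t_1)$ and vanishes near the values of $\xi(\cdot,t_1)$ on $\p I$. For $t$ near $t_1$, the function $P(t):=\int_I\zeta(\xi)\,dY$ satisfies $|\dot P|\le C\|v\|_{L^1}\le C$, and $P(t_1)=0$. At time $\tau_l$ we have $Y_\sigma\ge0$ on $I$. Therefore the segment $S$ with direction $f$ that follows $C_i(\tau_l)$ has length $\ell_S\le C(t_1-\tau_l)$.

In particular $S$ is not a crossing, and $G_S^2\le\ell_S\|v(\tau_l)\|^2\to0$. By \eqref{law}, $|G_S|\ge c$ unless $S$ is a whole step, in which case $G_S=\omega(\mu^+-\mu^-)$. The assertion follows.
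\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:exist}(b),(c)]
By lower semicontinuity and \eqref{close}, the energy is right continuous, and the type is constant on a right neighbourhood of each time. By Lemma \ref{lem:left}, the left limit of the energy at $t_1$ is $\cF(\gamma(t_1),u^*)$. If $u^*$ has no point step, it is canonical. Then the energy is continuous at $t_1$, and by \eqref{close} the type is constant near $t_1$.

If $u^*$ has a point step, we can make it constant on the two adjacent crossings. So the energy jumps, and $\gamma(t_1)$ has fewer crossings than $\gamma(\tau_l)$. It follows that the number of crossings is nonincreasing and that there are finitely many jumps. Between jumps the heights of the steps are Lipschitz in time, and by Lemma \ref{lem:left} a step of $u^*$ has height zero exactly when it is a point. This proves (b).

A solution of the polygonal system \eqref{law} is a crystalline elastic flow: interpolate the vertex values of $w$ affinely and define $Q$ by \eqref{w}. By uniqueness it coincides with $\gamma$ until a side disappears. At that time $\gamma$ is a polygon with fewer sides and finite energy, hence admissible, and the argument can be repeated. This is the restarting procedure of \cite{BKN}.
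\end{proof}

\begin{definition}[Simple annihilation]\label{def:simple}
An annihilation time $t_1$ is \emph{simple} if every step $A_i$ whose height $H_i$ tends to $0$ as $t\nearrow t_1$ satisfies the following two conditions on some interval $(t_1-\delta,t_1)$:
\begin{itemize}
\item[(i)] $\dot H_i\le-c<0$ a.e.;
\item[(ii)] each of $A_{i-1}$ and $A_{i+1}$ either is a point throughout or has length bounded away from $0$.
\end{itemize}
We denote by $t^*$ the first annihilation time and by $t^{**}$ the first one that is not simple. Each is $+\infty$ if there is no such time.
\end{definition}

\section{Convergence of the regular flows}\label{sec:conv}

Let $\varphi_k\to\varphi$ be regular. We consider two optional conditions.
\begin{itemize}
\item[(H1)] The $\rho_k$ are uniformly bounded on compact subsets of $\R\setminus\{\vartheta_j\}_j$.
\item[(H2)] There are positive $r_k\to0$ and $\epsilon_k=o(r_k^3)$ such that $\rho_k\ge r_k$ everywhere, and $\rho_k\le Cr_k$ at distance at least $\epsilon_k$ from $\{\vartheta_j\}_j$.
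\end{itemize}
Condition (H2) implies (H1). It holds if $\psi_k$ is $r_k$ plus a mollification of $\psi$ at scale $\epsilon_k=o(r_k^3)$.

\begin{theorem}[Singular limit]\label{teo:conv}
Let regular anisotropies $\varphi_k$ converge to a crystalline $\varphi$. Let $\gamma_k$ solve \eqref{pde} for $\varphi_k$, with
$$
\gamma_k(0)\to\gamma^0,\qquad\cF_k(\gamma_k(0))\to\cF(\gamma^0)<+\infty ,
$$
and let $\gamma$ be the crystalline elastic flow starting from $\gamma^0$. Assume one of the following:
\begin{itemize}
\item[(a)] $\gamma^0$ is an admissible polygon and $\bar t=t^*$;
\item[(b)] {\rm(H1)} holds and $\bar t=t^*$;
\item[(c)] {\rm(H2)} holds and $\bar t=t^{**}$.
\end{itemize}
Then $\gamma_k(t)\to\gamma(t)$ uniformly for $t$ in bounded subsets of $[0,\bar t]$. Moreover, $\cF_k(\gamma_k(t))\to\cF(\gamma(t))$ for every $t<\bar t$ that is not an annihilation time.
\end{theorem}

\subsection{Limits at a fixed time}

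\begin{lemma}\label{lem:fixed}
Let smooth curves $\gamma_k\to\gamma$ have bounded $\cF_k(\gamma_k)$ and $\|v_k\|$. Along a subsequence, $u_k$ converges strongly in $H^1$ to a reduced lift $u$, and $(v_k,Q_k)\rightharpoonup(v,Q)$ in $L^2\times H^1$, where $Q$ is a force for $u$ with velocity $v$. At each point step,
\begin{equation}\label{sign}
q\ge\mu^-=\mu^+ .
\end{equation}
Under {\rm(H1)} the force is sharp.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:est}, $\kappa_k$ is uniformly bounded. We may assume that $u_k$, $Q_k$ and $w_k$ converge uniformly and weakly in $H^1$.

On a component of $\{b_{j-1}<u<b_j\}$ we have $T_k\to E_j$ locally uniformly. By \eqref{force}, $Q\wedge E_j$ is constant there, and $\alpha\kappa_k^2$ converges to it locally uniformly. The constant is not zero, because $u$ is not constant on the component. Hence $\kappa_k$ converges to a nonzero constant there, and $u$ is reduced.

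Let $x_0$ be interior to an arc, so that $u_k$ tends to a constant near $x_0$. Suppose that $w(x_0)\ne0$. Since $w_k=2\alpha a_k\p_\sigma^2u_k$, the $u_k$ are convex or concave on a fixed neighbourhood of $x_0$. Hence $\kappa_k\to0$ uniformly near $x_0$, and by \eqref{w} also $T_k\to Q/w$ uniformly. If (H1) holds and $Q/w$ is not a facet direction at $x_0$, then $a_k\le C$ near $x_0$. This gives $|\p_\sigma\kappa_k|\ge c$ there, which is impossible.

Suppose now that $w(x_0)=0$. Then $Q(x_0)=0$, since otherwise \eqref{w} would give $|\kappa_k|\ge c$ on a fixed neighbourhood of $x_0$. So $\kappa_k(x_0)\to0$ in this case too.

Thus $\kappa_k\to\kappa$ boundedly a.e., and the second equation in \eqref{w} passes to the limit. So does \eqref{force} wherever $T_k$ converges locally uniformly. On the remaining set we have $Q=0$ and $w=\kappa=0$ a.e., hence $Q_\sigma=0$ and $v=w_\sigma=0$ a.e. So $Q$ is a force, and it is sharp under (H1).

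A point step is the limit of extremum points $x_k$ of $u_k$, at which $Q_k=w_kT_k$. Hence $Q=w((1-s)e+sf)$ there, for some $s\in[0,1]$. The relation $Q\wedge e=\alpha\kappa_i^2$ becomes $qs=\mu^-$, which gives \eqref{sign}.
\end{proof}

\subsection{The limit motion}\label{sub:limit}
Let $\gamma_k$ be solutions of \eqref{pde} whose initial curves converge and have bounded energy. By \eqref{speed}, they are locally in time bounded in $H^1_tL^2_x\cap L^\infty_tW^{1,\infty}_x$, hence equicontinuous. Along a subsequence, $\gamma_k$ converges locally uniformly to a motion $\hat\gamma$, the lengths converge locally uniformly, and $\cF_k(\gamma_k(t))$ converges for every $t$ to a nonincreasing function $\cE(t)$. The Jacobians $L_kv_k=\p_t\gamma_k\wedge\p_x\gamma_k$ are weakly continuous, so $v_k$ converges weakly to the velocity $v$ of $\hat\gamma$. For $s<t$,
\begin{equation}\label{ineq}
\cF(\hat\gamma(t))\le\cE(t),\qquad \int_s^t\|v\|^2\le\cE(s+)-\cE(t-),\qquad\int_s^t\|\hat\gamma_t\|^2\le C\big(\cE(s+)-\cE(t-)\big).
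\end{equation}

We use the following consequence of \cite[Theorem 3.2]{RS}. If $z_k\rightharpoonup z$ in $L^2(0,t_1;\mathcal H)$, with $\mathcal H$ a separable Hilbert space, then for a.e. $t$ the point $z(t)$ lies in the closed convex hull of the weak limit points of $(z_k(t))_k$. We apply it, along a further subsequence, to $z_k=(v_k,Q_k)$.

By a \emph{limit lift} at time $t$ we mean a lift given by Lemma \ref{lem:fixed} along a subsequence with $\|v_k(t)\|$ bounded. Limit lifts exist for a.e. $t$, and they have energy $\cE(t)$. For a fixed lift, \eqref{force}, \eqref{sign} and sharpness are closed convex conditions on $(v,Q)$. Therefore the following holds for a.e. $t$.
\begin{itemize}
\item[(L)] If the limit lift at time $t$ is unique, it admits a force with velocity $v(t)$ that satisfies \eqref{sign}. Under (H1) this force is sharp.
\end{itemize}

\subsection{Weak solutions starting from a polygon}
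Without (H1), the limit equation allows oblique segments to move and to rotate. The next result shows that no energy is available for this.

\begin{proposition}[Weak solutions are sharp]\label{prop:ws}
Let $\gamma$ be a weak solution starting from an admissible polygon $\gamma^0$, and suppose that $\cF(\gamma(t))+\int_0^t\|v\|^2\le\cF(\gamma^0)$ for all $t$. Then $\gamma$ is sharp on some interval $[0,\delta]$.
\end{proposition}

\begin{proof}
We use Section \ref{sub:graphs} and a small parameter $\lambda>0$. Here $o(1)$ refers to $(\delta,\lambda)\to0$. Constants may depend on $\gamma^0$, but not on $\delta$ or $\lambda$.
\smallskip

{\it Step 1: a comparison polygon.} To each active side $S$ of $\gamma^0$ we assign a line $\{z\in\R^2: z\wedge T_S=h_S(t)\}$ and a portion $I_S(t)$ of $\gamma(t)$.
\begin{itemize}
\item[(1)] If $S=C_i$, we take the line of $C_i(t)$ and $I_S:=C_i(t)$.
\item[(2)] If $S$ is a whole step $A$, we take $I_S:=A(t)$ and the line $X=\bar p$, where $\bar p$ is the mean of $X$ over $A(t)$ with respect to $dY$.
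\item[(3)] If $S$, of length $\ell^0$, is the first of several sides of an arc $A$, we define $\bar p$ by $M(\bar p+\lambda,t)=\lambda\ell^0$. We take the line $X=\bar p$ and $I_S:=A(t)\cap\{X<\bar p+\lambda\}$. Last sides are treated symmetrically.
\end{itemize}
Let $\Phi(h)$ be the energy of the polygon obtained from $\gamma^0$ by moving the active sides to these lines. The first variation formula \cite[Lemma 3.1]{BKN} reads $\p\Phi/\p h_S=-G_S$, with $G_S$ computed on this polygon.

At each end of each $C_i(t)$, let $\Delta$ be the signed length by which the corresponding side of the polygon extends beyond that end. At point turns of $\gamma^0$ and in case (2) we have $\Delta\ge0$. In case (3), $\Delta=\bar p-p$. Since $\gamma(t)\to\gamma^0$, in this case $\bar p=p(0)+o(1)$, and the height $H$ of $I_S$ is at most $\ell^0+o(1)$. From
\begin{equation}\label{H}
\lambda\ell^0=M(\bar p+\lambda,t)\le H(\lambda+\Delta)
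\end{equation}
we get $\Delta\ge-o(1)\lambda$.

The polygon and $\gamma(t)$ have the same length, because the length of each local graph is the increment of $\xi$. The bending energy of a crossing is $\alpha d_j^2$ divided by its length. Therefore
\begin{equation}\label{rel}
\cR(t):=\cF(\gamma^0)-\int_0^t\|v\|^2-\Phi(h(t))\ge\cF(\gamma(t))-\Phi(h(t))\ge c_0\max\Delta-o(1)\lambda
\end{equation}
for some $c_0>0$. The function $\cR$ is continuous, and $\cR(0)=0$. We work on the maximal initial subinterval of $[0,\delta]$ on which $\cR\le c_0\lambda/4$. There all $|\Delta|\le\lambda/2$, and $H\ge c$ by \eqref{H}.

The $h_S$ are absolutely continuous, and
\begin{equation}\label{hdot}
|I_S|\,\dot h_S=\int_{I_S}v\,d\sigma+O(\lambda)\|v\| .
\end{equation}
This is clear in case (1). In case (2), differentiate the equality of the areas under the two graphs. In case (3), use \eqref{area} and $\p_zM=H=|I_S|+O(\lambda)$. This differentiation is legitimate when the line $X=\bar p+\lambda$ contains no segment of $A(t)$. For each $t$ only countably many $\lambda$ violate this condition, so by Fubini's theorem \eqref{hdot} holds a.e. for a.e. $\lambda$. We use only such $\lambda$.
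\smallskip

{\it Step 2: the forces at the ends of the crossings.} Let $A$ be an arc that is not a point at time $0$. Let $I'$ be its straight initial piece, which ends at the first zero of $q$, or is all of $A$ if there is no zero. In case (3) we have $I'\subset I_S$. Indeed, otherwise $I_S$ would be straight, and then $\lambda\ell^0=\frac12H(\lambda+\Delta)\le\frac34\lambda(\ell^0+o(1))$. So in both cases (2) and (3) we have $X_\sigma\le2\lambda/|I'|$ on $I'$.

Let $q^-\ge\mu^-$ be the initial value of $q$. If $q$ vanishes at the end of $I'$, then $(q^-)^2\le C|I'|\,\|v\|^2$. If it does not, then $I'=A$, so that $X_\sigma\le C\lambda$ and $q^-=\mu^-/Y_\sigma\le C$. In both cases
\begin{equation}\label{tilt}
0\le q^--\mu^-=q^-X_\sigma\le C\lambda(1+\|v\|^2).
\end{equation}
If $A$ is a point at time $0$, then $|A|\le\lambda$, and integration of \eqref{notch} gives
\begin{equation}\label{open}
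\int_{\{M_0>0\}}(1+|q^-|+|q^+|)\,dt\le C\lambda\int\|v\|\,dt .
\end{equation}

{\it Step 3: the relative energy inequality.} Set $\bar v_S:=G_S/|I_S|$, which is bounded, and $\bar v:=\sum_S\bar v_S1_{I_S}$. Only the two portions at the ends of the same turn can overlap, and they do so on a length at most $4\lambda$. Since $\dot\cR=\sum_SG_S\dot h_S-\|v\|^2$, formula \eqref{hdot} yields
$$
\dot\cR=-\|v-\bar v\|^2+\sum_S\bar v_S\Big(G_S-\int_{I_S}v\,d\sigma\Big)+O(\lambda)(1+\|v\|).
$$
Call a term negligible if the time integral of its modulus is at most $C\lambda\int_0^\delta(1+\|v\|^2)$. By \eqref{w}, \eqref{tilt} and \eqref{open}, the term $G_S-\int_{I_S}v$ is negligible in cases (1) and (2), and $G_S-\int_{I'}v$ is negligible in case (3). For the remaining terms we use $-4\bar v_Sv\le(v-\bar v_S)^2$ and the fact that each point lies in at most two portions:
$$
-\sum_{(3)}\bar v_S\int_{I_S\setminus I'}v\,d\sigma\le\frac14\sum_{(3)}\int_{I_S}(v-\bar v_S)^2d\sigma\le\frac34\|v-\bar v\|^2+C\lambda .
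$$
Hence
$$
\cR(t)+\frac14\int_0^t\|v-\bar v\|^2\le C\lambda\int_0^\delta(1+\|v\|^2).
$$
We fix $\delta$, independently of $\lambda$, so that the right-hand side is at most $c_0\lambda/8$. Then all the estimates hold on $[0,\delta]$, and $\int_0^\delta\|v-\bar v\|^2\le C\lambda$ by \eqref{rel}.
\smallskip

{\it Step 4: conclusion.} Let $\lambda\to0$. Point turns remain points. By \eqref{tilt} and its counterpart at the final end, for a.e. $t$ every other arc begins and ends with a segment having a facet direction. The part between these two maximal segments is $A\cap R(t)$. At each of its points $\bar v=0$ for small $\lambda$, so $v=0$ and $q$ is constant on it. If this part is not empty, $q$ vanishes at its ends by Lemma \ref{lem:force}(a). So $Q=0$ on it, and the force is sharp.
\end{proof}

\subsection{Proofs of existence and convergence}\label{sub:proofs}

\begin{lemma}\label{lem:local}
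In the setting of Section \ref{sub:limit}, let $\cE(t_0+)\le\cF(\hat\gamma(t_0))$. Assume that {\rm(H1)} holds or that $\hat\gamma(t_0)$ is an admissible polygon. Then $\hat\gamma$ is a crystalline elastic flow on some interval $[t_0,t_0+\delta]$, and $\cF(\hat\gamma(t))=\cE(t-)$ for $t_0<t\le t_0+\delta$.
\end{lemma}

\begin{proof}
By \eqref{close}, for $t$ close to $t_0$ no reduced lift of $\hat\gamma(t)$ with energy at most $\cF(\hat\gamma(t_0))$ has a point step. By Lemma \ref{lem:force}, all limit lifts at such times $t>t_0$ are canonical. By (L), $\hat\gamma$ is a weak solution. It is sharp, either by (H1) or by \eqref{ineq} and Proposition \ref{prop:ws}. Also $\cF(\hat\gamma)=\cE$ a.e. So the lift $u^*$ given by Lemma \ref{lem:left} at time $t$ has energy $\cE(t-)$. It therefore has no point step, and it is canonical. Thus $\cF(\hat\gamma(t))=\cE(t-)$, which is nonincreasing.
\end{proof}

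\begin{proof}[Proof of existence in Theorem \ref{teo:exist}]
Take $\varphi_k$ satisfying (H1) and initial data from Lemma \ref{lem:rec}. Lemma \ref{lem:local} gives a flow for a short time. By \eqref{ineq} it satisfies
$$
\int_s^t\|\gamma_t\|^2\le C\big(\cF(\gamma(s))-\cF(\gamma(t))\big),
$$
with $C$ determined by $\Lambda=\cF(\gamma^0)+1$. A flow with this property on a bounded interval $[0,t_1)$ extends continuously to $t_1$, where the energy does not exceed its left limit. It can then be prolonged from $\gamma(t_1)$. So a maximal flow with this property is global.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:conv}]
Consider any limit $(\hat\gamma,\cE)$ as in Section \ref{sub:limit}. Let $t_1$ be the largest time such that $\hat\gamma=\gamma$ on $[0,t_1]$ and $\cE=\cF(\gamma)$ a.e. on $(0,t_1)$. Suppose that $t_1<\bar t$. Then
$$
\cE(t_1+)\le\cF(\gamma(t_1)).
$$
For $t_1=0$ this follows from the hypothesis. If $t_1>0$ is not an annihilation time, it follows from the continuity of $\cF(\gamma)$. In the remaining case we are in (c), and it is Proposition \ref{prop:ann} below. In case (a), $\gamma(t_1)$ is an admissible polygon by Theorem \ref{teo:exist}(c). So Lemma \ref{lem:local} applies in all cases, and together with Proposition \ref{prop:uniq} it contradicts the maximality of $t_1$.

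Hence the limit is the same for all subsequences. By monotonicity, $\cE=\cF(\gamma)$ at every continuity point of $\cF(\gamma)$ in $[0,\bar t)$.
\end{proof}

\section{Convergence through a simple annihilation}\label{sec:ann}

\begin{proposition}\label{prop:ann}
In the setting of Section \ref{sub:limit}, assume {\rm(H2)}. Let $\hat\gamma$ be a crystalline elastic flow on $[0,t_1]$, with $\cE=\cF(\hat\gamma)$ a.e. there, and let $t_1$ be a simple annihilation time. Then $\cE(t_1+)\le\cF(\hat\gamma(t_1))$.
\end{proposition}

\subsection{Slow times and fast intervals}
Choose $K_k'<K_k''$ with $K_k'r_k^3\to\infty$, $K_k''\epsilon_k\to0$ and $K''_k/K'_k\to\infty$. By Fubini's theorem,
$$
\int_{K_k'}^{K_k''}\int_{\{\|v_k\|\ge K\}}\|v_k\|\,dt\,dK\le\int_0^\infty\|v_k\|^2dt\le\Lambda .
$$
Since $\int_{K_k'}^{K_k''}dK/K\to\infty$, there are $K_k$ such that
\begin{equation}\label{K}
K_kr_k^3\to\infty,\qquad K_k\epsilon_k\to0,\qquad K_k\int_{\{\|v_k\|\ge K_k\}}\|v_k\|\,dt\to0 .
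\end{equation}
We call a time \emph{slow} for $\gamma_k$ if $\|v_k\|\le K_k$ at that time. Let $Z_k$ be the set of angles at distance at least $\epsilon_k$ from $\{\vartheta_j\}_j$, and let $\Omega_k(t):=\{x:\theta_k(x,t)\in Z_k\}$. By (H2), on $\Omega_k(t)$ the lift $u_k$ is within $o(1)$ of the levels.

\begin{lemma}\label{lem:slow}
Let $s_k\to t_1$ be slow. A subsequence of $u_k(s_k)$ converges uniformly to a reduced lift of $\hat\gamma(t_1)$. The convergence is strong in $H^1$ if and only if $\int_{\Omega_k(s_k)}\kappa_k^2\,d\sigma\to0$.
\end{lemma}

\begin{proof}
We have $\alpha(\kappa^2)_\sigma=w\theta_\sigma/\psi^2$ and $|w_k|\le CK_k$. Let $J$ be a component of the complement of $\Omega_k$. On each subinterval of $J$ where $\theta_k$ is monotone, $\kappa_k^2$ oscillates by at most $CK_k\epsilon_k=o(1)$. If $\kappa_k$ has a zero in $J$, it follows that $\kappa_k=o(1)$ on $J$. Otherwise $\kappa_k$ is within $o(1)$ of a constant on $J$, and $u_k$ passes from one level to an adjacent one, up to $o(1)$. There are at most $C$ components of the second kind, each of length at least $c$. Both assertions follow.
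\end{proof}

\begin{lemma}[No energy passes through a corner]\label{lem:fast}
Let $s_k<s_k'$ be slow times tending to $t_1$, with $\|v_k\|\ge K_k$ on $[s_k,s_k']$. Suppose that $u_k(s_k)\to u^-$ strongly in $H^1$. Then a subsequence of $u_k(s'_k)$ converges strongly in $H^1$ to a reduced lift $u^+$, and
$$
\int_S(u^+_\sigma)^2d\sigma\le\int_S(u^-_\sigma)^2d\sigma
$$
for every maximal segment $S$ of $\hat\gamma(t_1)$ with a facet direction.
\end{lemma}

\begin{proof}
We omit the index $k$ where possible, and mark with a tilde the quantities at time $s_k$.
\smallskip

{\it Step 1: the angle hardly changes.} Let $t\in[s_k,s_k']$. By \eqref{speed} and \eqref{K}, $\|\gamma-\tilde\gamma\|=o(1/K)$. Integrating by parts, we get
$$
\int(N-\tilde N)\wedge(\gamma_x-\tilde\gamma_x)\,dx=o(1/K).
$$
The integrand equals $\int_{\tilde u}^u\big[L\,n'(z)\wedge n'(u)+\tilde L\,n'(\tilde u)\wedge n'(z)\big]dz$. As long as $|\theta-\tilde\theta|\le\pi/2$, this is at least $c(u-\tilde u)(\theta-\tilde\theta)$. So
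\begin{equation}\label{mono}
\int(u-\tilde u)(\theta-\tilde\theta)\,dx=o(1/K).
\end{equation}
By (H2), $|u-\tilde u|\ge cr|\theta-\tilde\theta|$ and $\|\theta_x\|+\|\tilde\theta_x\|\le C/r$. Hence
$$
\|\theta-\tilde\theta\|_\infty^4\le C\|\theta-\tilde\theta\|^2\,\|\theta-\tilde\theta\|^2_{H^1}\le C/(Kr^3)\to0 .
$$
By continuity in time, these estimates hold on all of $[s_k,s_k']$.
\smallskip

{\it Step 2: strong convergence.} At time $s_k'$ set $z:=\int_{\tilde\theta}^\theta1_{Z_k}\psi\rho$. This function is periodic in $x$, and $z_x=1_\Omega u_x-1_{\tilde\Omega}\tilde u_x$. By (H2), $z^2\le Cr(u-\tilde u)(\theta-\tilde\theta)$ and $a\ge cr$. So \eqref{mono} and Lemma \ref{lem:est} give
$$
\Big|\int z_xu_x\,dx\Big|^2\le C\int\frac{z^2}a\,d\sigma\int a\kappa_\sigma^2\,d\sigma\le o(1/K)\,CK\to0 .
$$
Thus $\int_\Omega u_x^2\le C(\int_{\tilde\Omega}\tilde u_x^2)^{1/2}+o(1)$. Lemma \ref{lem:slow}, applied at $s_k$ and at $s_k'$, gives the strong convergence.
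\smallskip

{\it Step 3: a local energy inequality.} Let $S$ have direction $E_j$, and let $S'$ be an open interval containing $S$. Since $S$ is maximal, there are $\eta>0$ and, for large $k$, intervals $I_k$ with $S\subset I_k\subset S'$ at whose ends $\tilde\theta$ has distance at least $2\eta$ from $\vartheta_j+2\pi\mathbb Z$. Indeed, otherwise a subsequence of $\tilde T$ would tend to $E_j$ uniformly on one of the two components of $S'\setminus S$.

Let $\zeta(\theta)\in[0,1]$ be smooth and $2\pi$-periodic, equal to $1$ near $\vartheta_j$ and supported within distance $\eta$ of $\vartheta_j+2\pi\mathbb Z$. By Step 1, $\zeta(\theta)$ vanishes near $\p I_k$ throughout $[s_k,s_k']$. We may therefore differentiate $B(t):=\alpha\int_{I_k}\zeta(\theta)\kappa^2d\sigma$ by means of \eqref{var}. With $\hat\zeta:=\psi^2\zeta'$ we find
$$
\dot B=\int_{I_k}\big[(\alpha\hat\zeta\kappa^2+\zeta w)v_\sigma-\alpha\zeta\kappa^3v\big]d\sigma
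=-\int_{I_k}v\big[\zeta(v+\kappa)+4\alpha\hat\zeta\kappa\kappa_\sigma+\alpha\hat\zeta'\theta_\sigma\kappa^2\big]d\sigma .
$$
The functions $\hat\zeta$ and $\hat\zeta'$ are bounded uniformly in $k$, and $\|\theta_\sigma\|\le C/r$. By Lemma \ref{lem:est}, $\|\kappa\|_\infty\le C\|v\|^{1/3}$ and $\|\kappa_\sigma\|^2\le C\|v\|/r$. Since $\|v\|\ge K$,
$$
\dot B\le C_\eta\big(r^{-1/2}\|v\|^{11/6}+r^{-1}\|v\|^{5/3}\big)\le C_\eta(Kr^3)^{-1/6}\|v\|^2 .
$$
So $B(s_k')\le B(s_k)+o(1)$. Inside the crossings of $u^+$ contained in $S$ we have $\zeta(\theta)\to1$. Hence $\int_S(u_\sigma^+)^2\le\int_{S'}(u_\sigma^-)^2$, and we let $S'$ decrease to $S$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:ann}}

{\it Step 1: tents.} Take $\tau_l$ and $u^*$ from Lemma \ref{lem:left}. We choose $\tau_l$ among the times at which limit lifts exist, $\cE=\cF(\hat\gamma)$, and the inequalities in Definition \ref{def:simple}(i) hold. By Definition \ref{def:simple}(ii), no crossing of $u^*$ is adjacent to two point steps. So $u^*$ equals the canonical lift of $\hat\gamma(t_1)$ except on finitely many maximal segments. On each of these the canonical lift is constant, whereas $u^*$ is a \emph{tent}: it consists of two opposite crossings, each filling half of the segment. Let $\cU$ be the finite set of lifts obtained from $u^*$ by flattening any number of its tents.

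Given the end values on such a segment, the tent is the unique minimizer of the energy among the lifts that have a crossing there. Fix $\eta:=\frac12\min d_j$. Together with Lemma \ref{lem:can}, this gives the following for $u^\sharp\in\cU$ and any reduced lift $u$ of $\hat\gamma(t_1)$.
\begin{itemize}
\item[(R1)] If $\|u-u^\sharp\|_\infty\le\eta$ and $u$ has no more energy than $u^\sharp$, then $u=u^\sharp$.
\item[(R2)] If $u$ has no more energy than $u^\sharp$ on each maximal segment with a facet direction, then $u\in\cU$, and each tent of $u$ is a tent of $u^\sharp$.
\end{itemize}

Consider all $u^\sharp\in\cU$ such that, along some subsequence, $u_k(t_k^0)\to u^\sharp$ strongly in $H^1$ for some slow times $t_k^0\to t_1$. The lift $u^*$ is one of them, by a diagonal argument, because the limit lifts at $\tau_l$ are canonical. Choose $u^\sharp$ with the fewest tents, and pass to the corresponding subsequence. By monotonicity of the energies, $\cE(t_1+)\le\cF(\hat\gamma(t_1),u^\sharp)$. It remains to show that $u^\sharp$ has no tent.
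\smallskip

{\it Step 2: the tents of $u^\sharp$ persist.} Let $s_k'$ be the first slow time after $t^0_k$ at which $\|u_k-u^\sharp\|_\infty\ge\eta$, with $s_k'=+\infty$ if there is none. We claim that $\liminf s_k'>t_1$.

Suppose instead that $s_k'\to t_1$ along a subsequence. By Lemma \ref{lem:slow}, (R1) and monotonicity of the energy, $u_k\to u^\sharp$ strongly in $H^1$ along any sequence of slow times in $[t^0_k,s_k')$. So, for large $k$, these slow times do not accumulate at $s'_k$, and there is a last one, $s_k$. By Lemma \ref{lem:fast} and (R2), a subsequence of $u_k(s_k')$ converges strongly to some $u^+\in\cU$ whose tents are tents of $u^\sharp$. Since $u^+\ne u^\sharp$, this contradicts the choice of $u^\sharp$.

Thus, for $t>t_1$ close to $t_1$, all limit lifts are within $\eta$ of $u^\sharp$. By (R1) they converge to $u^\sharp$ as $t\searrow t_1$. By Lemma \ref{lem:force}, the crossings of a limit lift divide the maximal segments containing them into equal parts. Two limit lifts of the same curve that are both close to $u^\sharp$ therefore coincide. So (L) applies for a.e. $t$ in some interval $(t_1,t_1+\delta)$.
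\smallskip

{\it Step 3: a tent cannot persist.} Suppose that $u^\sharp$ has a tent on a segment $S$ with direction $E_j$ and length $2\ell$. We treat a tent that rises from $b_{j-1}$ to $b_j$; in the other case the signs are reversed. Denote its two crossings by $C$ and $C'$. Set $\kappa_0:=d_j/\ell$, $\omega_-:=E_{j-1}\wedge E_j$, $\omega_+:=E_j\wedge E_{j+1}$, and
\begin{equation}\label{Psi}
\Psi(z):=\frac\alpha\ell\Big(\frac{z^2-\kappa_0^2}{\omega_-}-\frac{\kappa_0^2}{\omega_+}\Big)+\alpha\kappa_0^3-\kappa_0 .
\end{equation}
Let $\kappa^*_-$ and $\kappa^*_+$ be the values of $u^*_\sigma$ just before and just after $S$. The height of the step between $C$ and $C'$ satisfies $\omega_+\dot H=v_C-v_{C'}$. By \eqref{law} and Definition \ref{def:simple}(ii), along $\tau_l$ we have $v_C\to\Psi(\kappa_-^*)$ and $v_{C'}\to-\Psi(\kappa_+^*)$. So Definition \ref{def:simple}(i) gives
$$
\Psi(\kappa_-^*)+\Psi(\kappa^*_+)<0 .
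$$

Now let $t\searrow t_1$, and use the sharp force given by (L). By Lemma \ref{lem:force}(b) or \eqref{sign}, at both ends of the step between $C$ and $C'$ we have $w\le-\alpha\kappa_0^2/\omega_++o(1)$. The arc before $C$ is not a point step. If it has positive length, then $w=\alpha\kappa_0^2/\omega_-+o(1)$ at the initial point of $C$. If it is a point turn, then the preceding crossing converges to a crossing of $u^\sharp$, hence of $u^*$, and $w=\alpha(\kappa_0^2-(\kappa^*_-)^2)/\omega_-+o(1)$ there. By \eqref{w} and \eqref{const}, in both cases $v_C\le\Psi(\kappa_-^*)+o(1)$. In the same way, $v_{C'}\ge-\Psi(\kappa_+^*)-o(1)$.

Define $H(t)$ for all $t\ge t_1$ as the difference of the means of $Y$ over two fixed parameter intervals inside the two halves of $S$. Then $H$ is absolutely continuous and $H(t_1)=0$. For a.e. $t>t_1$ near $t_1$, $H(t)$ is the height of the step, so $H(t)\ge0$. But we have just shown that $\dot H<0$ for a.e. such $t$. This contradiction completes the proof. \qed

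\section{Stability and examples}\label{sec:ex}

\begin{corollary}[Stability]\label{cor:stab}
Let $\gamma_l$ and $\gamma$ be crystalline elastic flows with $\gamma_l(0)\to\gamma(0)$ and $\cF(\gamma_l(0))\to\cF(\gamma(0))$. Then $\gamma_l\to\gamma$ and $\cF(\gamma_l)\to\cF(\gamma)$ locally uniformly on $[0,t^*)$. This applies in particular when $\gamma_l(0)$ is obtained from an admissible polygon by inserting, near its vertices, any number of segments of zero curvature whose total length tends to $0$.
\end{corollary}

\begin{proof}
Fix $t'<t^*$. Let $s_l$ be the minimum of $t'$ and the first annihilation time of $\gamma_l$; we may assume that $s_l\to s$. Fix anisotropies satisfying (H1). By Lemma \ref{lem:rec} and Theorem \ref{teo:conv}(b), there are $k_l\nearrow\infty$ and regular $\varphi_{k_l}$-flows that are $1/l$-close to $\gamma_l$ on $[0,s_l]$, with energies $1/l$-close on $[0,(s_l-1/l)_+]$. Their initial data are well prepared for $\gamma(0)$. By the same theorem they converge to $\gamma$ uniformly on $[0,t']$, together with their energies.

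Hence $\gamma_l(s_l)\to\gamma(s)$ and $\limsup\cF(\gamma_l(s_l))\le\cF(\gamma(s))$. By \eqref{close}, for large $l$ the curves $\gamma_l(s_l)$, $\gamma(s)$, $\gamma(0)$ and $\gamma_l(0)$ have the same type. So $s_l$ is not an annihilation time of $\gamma_l$, and $s_l=t'$.
\end{proof}

\begin{example}[Convergence for all times]
If $\gamma^0$ has no steps, then $t^*=+\infty$. This is the case for every locally convex admissible polygon, of any index, also after staircases are inserted at its corners. For such data the regular flows converge for all times, whatever the sequence $\varphi_k$.

For $W=[-1,1]^2$, formula \eqref{Psi} reduces to $\Psi(z)=(\alpha z^2-2)/\ell$. Given condition (ii) of Definition \ref{def:simple}, condition (i) thus means $\alpha((\kappa_-^*)^2+(\kappa_+^*)^2)<4$. It holds whenever each of the two sides next to the merging pair has zero curvature or length greater than $\sqrt{2\alpha}$ in the limit.
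\end{example}

\begin{example}[Loss of convexity and the role of (H1)]\label{ex:convex}
Let $\gamma^0$ be $\p W$ with one corner cut off by a short chord. This convex curve has finite energy, and the chord is a turn. For a.e. small $t>0$ the turn begins with direction $f$ and ends with direction $e$. So $\gamma(t)$ is not convex, although convex admissible polygons do stay convex \cite[Corollary 7.2]{BKN}.

Let $W_l$ be $W$ with the same corner cut off by a parallel chord of length $1/l$. Then $\gamma^0$ is an admissible convex polygon for $W_l$, its $W_l$-energy tends to $\cF(\gamma^0)$, and its $W_l$-flow stays convex. Theorem \ref{teo:conv}(a) and a diagonal argument give regular $\varphi_k\to\varphi$ and well-prepared data whose flows have only convex limits. So (H1) cannot be omitted from Theorem \ref{teo:conv}(b).
\end{example}

\begin{example}[Failure at the Euclidean norm]\label{ex:disc}
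Take a smooth strictly convex curve whose Euclidean elastic flow loses convexity \cite{Bl}. Let $W_l$ be the regular $l$-gon circumscribed about the unit disc, and circumscribe about the curve the polygon with the same normals. These polygons converge to the curve together with their energies, and their crystalline flows stay convex. As in Example \ref{ex:convex}, we obtain regular anisotropies converging to the Euclidean norm, and well-prepared data, whose flows do not converge to the Euclidean elastic flow.
\end{example}

\section{Final remarks}\label{sec:fin}

We have treated only closed curves, and our arguments give no rate of convergence. Two further questions concern annihilations. First, the conditions of Definition \ref{def:simple} exclude only tangential or simultaneous events, but we have not proved that they hold generically.

\begin{conjecture}
For almost every polygon parallel to a given admissible one, all annihilation times are simple.
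\end{conjecture}

By Theorem \ref{teo:conv}(c), this would give convergence for all times under (H2) for almost every polygon. Second, (H2) is used only in Section \ref{sec:ann}, where it makes the collapse of a facet much faster than the motion of the corners. We expect that it is not needed for polygons.

\begin{conjecture}
Theorem \ref{teo:conv}(a) holds with $\bar t=t^{**}$.
\end{conjecture}

\end{document}
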